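# An Escape-Time Limit on the Capture of Neutrino Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relic neutrinos, the hot component of dark matter (DM), can be captured on beta-decaying nuclei. A large target has to be held in a host material, whose effect on the signal has so far been calculated model by model. We prove that if the daughter nucleus leaves the site of its parent within a time $\tau$, then $N$ expected captures give a significance $Z$ with $Z^2\le 33\,N n\tau^3e^{4m\tau}$. Here $n$ is the relic density and $m$ is the largest neutrino mass. The bound holds for every wave function, host and electron spectrometer. The coefficient 4 in the exponent is optimal, and an explicit correction covers incomplete escape. For tritium confined to 3 Å and $m=0.05$ eV, a discovery needs more than $2\times10^3$ kg yr in the eikonal approximation. We also derive limits for emitters moving along a nanotube and for antineutrino capture in a calorimeter.

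## 1. Introduction

The relic neutrinos of the Big Bang make up a small, hot part of DM. Sterile neutrinos could add to it or, with keV masses, form warm DM. The best prospect for detecting any of them is the thresholdless capture on a beta-decaying nucleus [1, 2], which produces an electron line above the decay endpoint. Li and Xing [3] compared this line with the decay background in several mixing schemes, and did the same for antineutrinos and electron-capture (EC) decay. Later studies included the neutrino helicity [4] and gave likelihood forecasts [5, 6]. These calculations describe the line by a Gaussian of adjustable width.

In a solid target the line is not under the experimenter's control. Cheipesh, Cheianov and Boyarsky [7] found that harmonic zero-point motion broadens it by 0.3–0.7 eV for tritium on graphene (see also [8]). The PTOLEMY Collaboration [9] calculated the spectra for a Gaussian initial state and proposed letting tritium move along nanotubes. Spectra have since been obtained with density-functional potentials [10] and with electronic shake-up [11].

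Each of these results concerns a specified model, and the uncertainty principle alone does not extend them to other hosts. It bounds the width of the line, whereas the sensitivity depends on how steeply the upper tail falls. A broad line with a sharp upper edge still yields background-free captures. One may therefore hope that a suitably shaped wave function, or a suitable interaction with the host, restores the signal.

Here we determine how much can be gained in this way. We bound the information in the entire electron spectrum in terms of the escape time of the daughter nucleus. To our knowledge this is the first limit on the discovery significance that assumes no form for the line. It is similar in spirit to the relation between efficiency and dark counts of a local detector found in Ref. [12], although the setting and the proof differ.

Section 2 collects the formulas for the spectra and the significance. In section 3 we prove the bound, its stability and the optimality of its exponent. Sections 4 and 5 treat neutrinos and antineutrinos, respectively, and section 6 contains our conclusions.

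## 2. Capture Signals and Decay Backgrounds

We set $\hbar=c=1$ and make the usual approximations. The weak transition is sudden and has the allowed shape, the target is unpolarized, and the relic flux is isotropic. We neglect the neutrino momentum in the recoil. We also neglect the variation of the electron momentum $k=|\mathbf k|$ and of the Fermi function over the endpoint region.

Let the emitter and its host be in a mixture of energy eigenstates $\psi_a$, with energies $\mathcal E_a$ and probabilities $P_a$. Let $\mathbf x$ be the position of the nucleus and $H'$ the Hamiltonian after the transition. For a fixed electron direction, the *line shape* $\rho$ is the probability distribution of the initial minus the final energy of this system. Its Fourier transform is

$$
\chi(t)=\int e^{iEt}\rho(E)\,dE=\sum_aP_a\,e^{i\mathcal E_at}\langle\psi_a|e^{i\mathbf k\cdot\mathbf x}e^{-iH't}e^{-i\mathbf k\cdot\mathbf x}|\psi_a\rangle . \tag{1}
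$$

The same $\rho$ enters capture and decay [11], and the two processes share one nuclear matrix element [2]. With $E$ the electron energy measured from the nominal endpoint, the golden rule gives the signal and background spectra

$$
s(E)=N\int\rho(E-\omega)\,f(d\omega),\qquad b(E)=\frac{N}{\pi^2n}\int\rho(E+\omega)\,\varphi(\omega)\,d\omega , \tag{2}
$$

$$
\varphi(\omega)=\sum_i|V_{ei}|^2\,\omega\sqrt{\omega^2-m_i^2}\;\Theta(\omega-m_i). \tag{3}
$$

Here $N$ is the expected number of captures and $f$ is the normalized distribution of the absorbed energy $\omega$. The sum runs over active and sterile states, with $\sum_i|V_{ei}|^2=1$. In the density $n$, a neutrino of helicity $\pm$ and speed $v_\nu$ has the weight $|V_{ei}|^2(1\mp v_\nu)$ [4]. In the decay the two helicity weights add up to 2, and $2\,d^3p/(2\pi)^3=\omega p\,d\omega/\pi^2$ fixes the relative normalization.

We use the standard expected significance [13],

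$$
Z^2=2\int\left[(s+b)\ln\left(1+\frac sb\right)-s\right]dE\le\int\frac{s^2}{b}\,dE . \tag{4}
$$

The quantity $Z^2/2$ is the relative entropy of the Poisson processes with and without relic neutrinos. It cannot increase under smearing, energy loss, cuts or the addition of other backgrounds. A bound for a perfect spectrometer therefore holds for every spectrometer. If the electron direction or the type of site is recorded, $Z^2$ is additive over these classes, and our bounds apply to each class.

For the same reason, any test with false-alarm probability $\alpha$ and power $\beta$ obeys

$$
Z^2\ge2\beta\ln\frac\beta\alpha+2(1-\beta)\ln\frac{1-\beta}{1-\alpha}\ge2\beta\ln\frac1\alpha-2\ln2 . \tag{5}
$$

By a *discovery* we mean $\alpha=2.87\times10^{-7}$ (five standard deviations) and $\beta\ge1/2$. It requires $Z^2>13.6$, for any number of events and any method of analysis.

For a given absorbed energy $\omega$ we define

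$$
w(z)=\varphi(z-\omega),\qquad B(E)=\int_0^\infty\rho(E+z)\,w(z)\,dz,\qquad K(\omega)=\int\frac{\rho(E)^2}{B(E)}\,dE . \tag{6}
$$

Minkowski's inequality turns Eqs. (2) and (4) into

$$
Z^2\le\pi^2nN\left[\int\sqrt{K(\omega)}\,f(d\omega)\right]^2 . \tag{7}
$$

Each term of $w(z)/z^2$ is proportional to $(1-\omega/z)[(1-\omega/z)^2-m_i^2/z^2]^{1/2}$ above its threshold, and so increases with $z$. Hence

$$
w(z)\ge w(d)\,(z/d)^2\qquad\text{for } z\ge d>0 . \tag{8}
$$

## 3. The Escape-Time Bound

Eq. (1) is the overlap of the newly created daughter state with the same state at a later time. If the parent is confined to some region and the daughter is outside that region for all $t>\tau$, then

$$
\chi(t)=0\qquad\text{for }|t|>\tau . \tag{9}
$$

Negative times are covered by $\chi(-t)=\chi(t)^*$.

Eq. (9) holds in the eikonal approximation, familiar from neutron scattering at large momentum transfer [14]. Write $H'=\mathbf p^2/2M+H_{\rm host}(\mathbf x)$, where $M$ is the daughter mass. The operator $H_{\rm host}(\mathbf x)$ contains all other degrees of freedom and their coupling to the daughter. Then

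$$
e^{i\mathbf k\cdot\mathbf x}H'e^{-i\mathbf k\cdot\mathbf x}=\frac{k^2}{2M}-\frac{\mathbf k\cdot\mathbf p}{M}+\frac{\mathbf p^2}{2M}+H_{\rm host}(\mathbf x).
$$

The approximation drops only the third term, after which $\mathbf x(t)=\mathbf x-\mathbf kt/M$ exactly. A parent confined to a width $L$ along $\mathbf k$ thus gives

$$
\tau=L/v,\qquad v=k/M, \tag{10}
$$

whatever phonons or electronic excitations are produced. We first assume Eq. (9) and afterwards remove this assumption.

Our main result is that **every line shape obeying Eq. (9) satisfies**

$$
K(\omega)\le K_d(\omega)\equiv\frac{(1+\tau d/2)\,e^{2\tau d}}{\pi\,d\,w(d)}\qquad\text{for every } d \text{ with } w(d)>0 . \tag{11}
$$

To prove it, let $F$ be any real integrable function whose Fourier transform vanishes outside $[-\tau,\tau]$. Then $F$ is entire and $|F(z)|\le Ce^{\tau|{\rm Im}\,z|}$. It also obeys Bernstein's inequality $\|F'\|_1\le\tau\|F\|_1$ [15]. We need two estimates for $F$.

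The first uses a classical substitution for even entire functions. Fix a real $E$ and put $g(z)=F(E+z)F(E-z)$. Since $g$ is even, $h(u)=g(\sqrt{u^2+d^2})$ is entire, and $h(id)=F(E)^2$. The identity $2({\rm Im}\sqrt W)^2=|W|-{\rm Re}\,W$ gives $|{\rm Im}\sqrt{u^2+d^2}|\le|{\rm Im}\,u|$. For any integer $q\ge0$ the function

$$
\Psi(u)=h(u)\,e^{2i\tau u}\,\frac{u}{(u+id)^{q+1}}
$$

is therefore bounded and analytic in the upper half-plane. So is $\Psi(u)(u+id)^2/(1-i\kappa u)^2$ for $\kappa>0$. Applying Poisson's formula to the latter at $u=id$ and letting $\kappa\to0$, we find

$$
4d^2|\Psi(id)|\le\frac d\pi\int_{-\infty}^\infty|\Psi(u)|\,du=\frac{2d}\pi\int_d^\infty|g(z)|\,z^{-q}\,dz .
$$

Since $|\Psi(id)|=F(E)^2e^{-2\tau d}\,d/(2d)^{q+1}$, this reads

$$
F(E)^2\le\frac{e^{2\tau d}}{\pi d}\int_d^\infty|F(E+z)F(E-z)|\left(\frac{2d}z\right)^qdz . \tag{12}
$$

Thus a line that has weight at $E$ must also have weight above $E+d$. That weight generates the decay background at $E$.

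The second estimate concerns a maximal function of Peetre's type [16],

$$
S_a(E)=\sup_{z\ge d}\,(d/z)^a|F(E-z)|,\qquad a>1 .
$$

The function $J(z)=(d/z)^aF(E-z)$ vanishes at infinity, so $2\sup|J|\le|J(d)|+\int_d^\infty|J'|\,dz$. Integration over $E$ gives $2\|S_a\|_1\le2\|F\|_1+d\,\|F'\|_1/(a-1)$. By Bernstein's inequality,

$$
\|S_a\|_1\le\left[1+\frac{\tau d}{2(a-1)}\right]\|F\|_1 . \tag{13}
$$

Now take $F=\rho$ and $q=0$. Eqs. (8) and (12) give

$$
\rho(E)^2\le\frac{e^{2\tau d}}{\pi d\,w(d)}\,B(E)\,S_2(E).
$$

We divide by $B$, integrate, and use Eq. (13) with $\|\rho\|_1=1$. This proves Eq. (11).

A closed form follows when all masses and absorbed energies are at most $m$. For thermal relics, whose kinetic energies are negligible, $m$ is the largest mass. Then $w(d)\ge(d-m)\sqrt{d(d-2m)}$. We choose $d=2m+3/(2\tau)$ and use $(m\tau+7/4)/(m\tau+3/2)\le7/6$ and $14\pi e^3/27<33$. Eqs. (7) and (11) become

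$$
\boxed{\;Z^2\le Z_{\max}^2\equiv\frac{33\,N\,n\tau^3\,e^{4m\tau}}{(1+4m\tau/3)^{3/2}}\;} \tag{14}
$$

For $m\tau\lesssim1$, the information per capture is thus at most of the order of the number of relic neutrinos within a distance $c\tau$ of the nucleus.

Next we allow for incomplete escape. Real wave functions have tails and the daughter may return, so Eq. (9) is never exact. For an **arbitrary** line shape and any $\tau$, write $\rho=F+r$, with $F$ as above and $\|r\|_1\le\epsilon$. The remainder $r$ may have either sign and may contain discrete lines. We claim that $\rho=\rho_1+\rho_2$, with both parts nonnegative and

$$
\int\frac{\rho_1^2}{B}\,dE\le8(1+\epsilon)K_d,\qquad
\|\rho_2\|_1\le\delta\equiv\epsilon+4e^{\tau d}\sqrt{\frac{\epsilon(1+\epsilon)(1+\tau d)}{\pi}} . \tag{15}
$$

Here $B$ is still formed from the full $\rho$.

To see this, use Eq. (12) with $q=3$ and insert $|F|\le\rho+|r|$ in the factor with argument $E+z$. This gives $F^2\le X+Y$, where

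$$
X=\frac{8e^{2\tau d}}{\pi d\,w(d)}\,B\,S_5,\qquad
Y=\frac{8e^{2\tau d}}{\pi d}\,S_{3/2}\int_d^\infty|r(E+z)|\left(\frac dz\right)^{3/2}dz .
$$

Set $\rho_1=\min(\rho,\sqrt X)$, so that $\rho_2\le\sqrt Y+|r|$. The first inequality in Eq. (15) follows from Eq. (13) and $\|F\|_1\le1+\epsilon$. For the second, note that $\|S_{3/2}\|_1\le(1+\tau d)(1+\epsilon)$, and that the $z$ integral in $Y$ integrates over $E$ to at most $2d\epsilon$. The Cauchy–Schwarz inequality then gives the stated bound on $\|\sqrt Y\|_1$.

The part $\rho_2$ produces an event with probability at most $N\delta$. Deleting it from the signal lowers the power of any test by at most that amount. We apply Eq. (5) to the remaining signal, with $d=2m+3/(2\tau)$ and $2\ln(1/\alpha)<31$. For any initial state and any $H'$, a discovery then requires

$$
8(1+\epsilon)\,Z_{\max}^2+31\,N\delta>13.6 . \tag{16}
$$

The number $\epsilon$ is controlled by $\chi$ at late times. Let the Fourier transform $\hat r$ of $r$ be $\chi$ times a linear ramp that rises from 0 at $|t|=t_0$ to 1 at $|t|=\tau$. The Carlson–Beurling inequality $\|r\|_1^2\le\|\hat r\|_2\|\hat r'\|_2$ allows us to take

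$$
\epsilon^2=\|\chi\|_>\left(\|\chi'\|_>+\frac{\|\chi\|_>}{\tau-t_0}\right), \tag{17}
$$

where $\|\cdot\|_>$ is the $L^2$ norm on $|t|>t_0$.

Finally we show that the exponent in Eq. (14) cannot be improved among line shapes obeying Eq. (9). Take one neutrino with $\omega=m$, put $\eta=m\tau$, and let the daughter be free in the eikonal approximation. Along the recoil axis choose the wave function $(1-y^2)[(1+y)/(1-y)]^{i\eta}$, where $y=2x/L\in[-1,1]$. Its Fourier transform is essentially a Coulomb wave function. With a suitable orientation of $x$ and origin of $E$, and with $y=\tanh(\theta/2)$, we have

$$
\rho(E)=\frac{15\tau}{64\pi}\left|A\!\left(\frac{\tau E}2\right)\right|^2,\qquad
A(\xi)=\frac12\int_{-\infty}^\infty\frac{e^{i\eta\theta+i\xi\tanh(\theta/2)}}{\cosh^4(\theta/2)}\,d\theta . \tag{18}
$$

The contour may be shifted, $\theta\to\theta+i\gamma$, for any $0\le\gamma<\pi$.

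First take $\gamma=\pi/2$ and $\xi=-\eta+a$ with $0\le a\le1$. The part of the exponent proportional to $\eta$ is $\eta\,[\,{\rm sech}\,\theta-\pi/2+i(\theta-\tanh\theta)]$. Its real part has a unique maximum at $\theta=0$, which is a nondegenerate saddle point. For large $\eta$, uniformly in $a$,

$$
A(-\eta+a)=2\sqrt{2\pi/\eta}\;e^{(1-\pi/2)\eta-a}\,[1+o(1)] . \tag{19}
$$

Then take $\gamma=\pi-1/\eta$ and write $D=\cosh\theta+\cos\gamma$. We obtain

$$
|A(\xi)|\le2e^{1-\pi\eta}\int D^{-2}e^{-\xi\sin\gamma/D}\,d\theta .
$$

Since $D=(\cosh\theta-1)+[1-\cos(1/\eta)]$, Minkowski's inequality gives

$$
\left[\int_0^\infty(\xi+\eta)^2|A|^2d\xi\right]^{1/2}\le C\eta^{3/2}e^{-\pi\eta}\int\left(D^{-1/2}+D^{-3/2}\right)d\theta=O(\eta^{7/2}e^{-\pi\eta}). \tag{20}
$$

Now $w(z)\le z^2$, and $w$ vanishes for $z<2m$. On the interval of Eq. (19), $B$ therefore involves only $\xi\ge0$, and $B=O(\tau^{-2}\eta^7e^{-2\pi\eta})$. This interval alone contributes

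$$
K\ge C'\,\tau^3\,(m\tau)^{-9}\,e^{4m\tau} \tag{21}
$$

for large $m\tau$, with a constant $C'>0$. Moreover, $Z^2/(\pi^2nN)\to K$ as $n\to0$, by monotone convergence in Eq. (4). Hence no bound $Z^2\le CNn\tau^3e^{cm\tau}$ with $c<4$ can follow from Eq. (9).

## 4. Limits for DM Neutrinos

We consider three situations: (a) active neutrinos and confined tritium; (b) sterile neutrinos; and (c) active neutrinos and tritium that moves along a tube. For tritium $k=139$ keV and $\hbar v=0.0977$ eV Å.

We take the favorable Majorana case without clustering, $n=112\ {\rm cm}^{-3}=8.6\times10^{-13}\ {\rm eV}^3$, which gives 81 captures per kg yr [4]. The exposure limits from Eq. (7) scale as $n^{-2}$, so they are four times larger for nonrelativistic Dirac neutrinos.

In case (a), Eqs. (10) and (14) require for a discovery the exposure

$$
\Xi>5.5\times10^6\ {\rm kg\,yr}\left(\frac{1\ \text{Å}}L\right)^3\left(1+\frac{4m\tau}3\right)^{3/2}e^{-4m\tau}. \tag{22}
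$$

Table 1 lists some values. They should be compared with the 0.1 kg target of Refs. [3, 5].

| | $L=1$ Å | $L=2$ Å | $L=3$ Å | $L=5$ Å |
|---|---|---|---|---|
| $m=0.05$ eV | $1.5\times10^6$ | $4\times10^4$ | $2\times10^3$ | $14$ |
| $m=0.10$ eV | $3\times10^5$ | $1.3\times10^3$ | $10$ | no useful limit |

*Table 1. Lower limits on the exposure in kg yr from Eq. (22), rounded down, for any energy resolution.*

The first row covers both mass orderings when the lightest neutrino is massless. In that case ten years with 100 g of tritium cannot suffice for any wave function with $L\le6$ Å.

Eq. (11) gives more when the flavor structure is kept. For the normal ordering take $m_i=(0,\,8.6,\,50)$ meV and $|V_{ei}|^2\simeq(0.68,\,0.30,\,0.022)$, with $d=m_i+3/(2\tau)$ for each line. At $L=3$ Å we get $K_d\simeq(1.0,\,1.5,\,15)\times10^5\ {\rm eV}^{-3}$. Eq. (7) then raises the limit to $1.5\times10^5$ kg yr.

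To illustrate Eq. (16), take a Gaussian state $\psi\propto e^{-\mathbf x^2/2\lambda^2}$ and a free daughter, as in Refs. [7, 9], without the eikonal approximation. Up to a shift of the energy,

$$
\chi=(1+i\zeta)^{-3/2}\exp\left(-\frac{ik^2\lambda^2\zeta}{1+i\zeta}\right),\qquad\zeta=\frac t{2M\lambda^2}.
$$

Use the chemisorption value $\lambda=0.16$ Å [7], with $vt_0=2.5$ Å and $v\tau=3$ Å. For $|t|>t_0$ we have $|\chi|<e^{-41}(1+\zeta^2)^{-3/4}$ and $|d\chi/d\zeta|<90|\chi|$, so Eq. (17) gives $\epsilon<10^{-16}$.

For $v\tau=3$ Å and $m=0.05$ eV we also have $Z_{\max}^2\simeq7.2\times10^{-5}N$ and $\delta\simeq515\sqrt\epsilon$. Every target with $\epsilon\le10^{-16}$ therefore needs more than 200 kg yr. Every target with $\epsilon\le10^{-12}$ needs more than 10 kg yr.

In case (b), the line of a weakly mixed sterile state of mass $m_4$ competes with decays into the active states. If their masses are at most $m$, we choose $d=m_4+m+3/(2\tau)$ in Eq. (11). The exponential factor becomes $e^{2\tau(m_4+m)}$. At atomic values of $L$ the bound can matter for $m_4$ of a few tenths of an eV, but it is empty for keV neutrinos. The obstacle for warm DM remains the small mixing angle [3].

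Case (c) is the remedy proposed in Ref. [9]. Eq. (9) fails along the tube, so we need a further estimate. Let $R$ be a normalized Gaussian of standard deviation $\sigma$. For any shift $\Omega$,

$$
\int\frac{R(E)^2\,dE}{\int R(E+z-\Omega)\,w(z)\,dz}\le\frac1{I(\Omega)},\qquad I(\Omega)=\int_0^\infty w(z)\,e^{-(z-\Omega)^2/\sigma^2}dz . \tag{23}
$$

Indeed, for any probability density $P(z)$, the Cauchy–Schwarz inequality bounds the inverse of the denominator by $\int P^2\,dz/[w\,R(E+z-\Omega)]$. We then use $\int R(E)^2dE/R(E+y)=e^{y^2/\sigma^2}$ and choose $P=w\,e^{-(z-\Omega)^2/\sigma^2}/I$.

We model the axial potential by $-2U\cos Gx$ with $U>0$. The tritium is in the ground state $\sum_jc_je^{ijGx}$, with energy $-e_0<0$. The coefficients are positive by the Perron–Frobenius theorem and satisfy

$$
(E_Gj^2+e_0)\,c_j=U(c_{j-1}+c_{j+1}),\qquad\sum_jc_j^2=1,\qquad E_G=\frac{G^2}{2M}. \tag{24}
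$$

Take electrons emitted along the axis, a free eikonal daughter and a Gaussian resolution. The observed line is then $\sum_jc_j^2R(E-j\Omega)$ with $\Omega=vG$. We pair the signal of sideband $j$ with the background of sideband $j+1$. The inequality $(\sum a_j)^2/\sum b_j\le\sum a_j^2/b_j$ and Eq. (23) give $K\le I(\Omega)^{-1}\sum_jc_j^4/c_{j+1}^2$.

Eq. (24), together with $(j+1)^2\le3j^2+1$ for integer $j$, implies

$$
\frac{c_j^2}{c_{j+1}}\le\frac{E_G(j+1)^2+e_0}{U}\,c_j\le\frac{E_G}U\,c_j+3(c_{j-1}+c_{j+1}).
$$

Taking the $\ell^2$ norm, we arrive at

$$
K\le\frac{(6+E_G/U)^2}{I(\Omega)} . \tag{25}
$$

A period of 2.46 Å gives $\Omega=0.25$ eV and $E_G=4.5$ meV. For $m=0.05$ eV and a resolution of 10 meV (full width at half maximum), $I(\Omega)\simeq2.9\times10^{-4}\ {\rm eV}^3$. A discovery then needs $\Xi>5\times10^6\,(6+E_G/U)^{-2}$ kg yr, even if no solid angle is lost.

For the barrier $4U\simeq70$ meV reported for a narrow bare tube [9], the limit exceeds $10^5$ kg yr. Wider tubes are expected to be much flatter [9], and Eq. (25) says how flat they must be. In this model a discovery with 1 kg yr requires a barrier below 8 μeV.

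## 5. Limits for DM Antineutrinos

Section 3 applies unchanged to antineutrino capture on a $\beta^+$ emitter. A calorimeter containing an EC-decaying nucleus such as $^{163}$Ho [3, 17] is different, because it collects the recoil energy too. If the atomic factor is constant over the endpoint region, Eq. (2) holds with $\rho$ equal to the detector response $R$. Eq. (23) then gives $K\le1/I(0)$.

We insert $w(z)\ge(z-2m)^2$ for $z\ge2m$ and put $y=z-2m$. Jensen's inequality, applied to $e^{-4my/\sigma^2}$ with the weight $y^2e^{-y^2/\sigma^2}$, yields

$$
Z^2\le\frac{4\pi^{3/2}\,nN}{\sigma^3}\exp\left(\frac{4m^2}{\sigma^2}+\frac{8m}{\sqrt\pi\,\sigma}\right). \tag{26}
$$

Unlike the signal-to-background ratios of Refs. [2, 17], this bound covers a fit to the whole endpoint spectrum.

It is also nearly attained for small masses. At $m=0$, the Cauchy–Schwarz inequality with the test function $T=e^{aE/\sigma}$ gives

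$$
K\ge\frac{\left(\int RT\,dE\right)^2}{\int BT^2\,dE}=\frac{4a^3e^{-a^2}}{\sigma^3}.
$$

With $a^2=3/2$ we find $1.63<K\sigma^3<2.26$.

For $m=0.1$ eV and a resolution of 1 eV (full width at half maximum), Eq. (26) requires more than $10^{10}$ captures. For comparison, Ref. [3] estimates one capture per year in 30 kg of $^{163}$Ho.

## 6. Concluding Remarks

We have bounded the significance of relic neutrino capture by the time that the daughter nucleus needs to leave its site. Shaping the wave function or changing the host can raise $Z^2$ above the scale $Nn\tau^3$ by at most a factor of order $e^{4m\tau}$. An explicit line shape attains this exponent. For tritium confined to a few ångströms and hierarchical masses, the resulting exposures exceed the planned ones by orders of magnitude, even with a perfect spectrometer.

Table 1 uses strict confinement and the eikonal approximation. Eq. (16) needs neither, but it is useful only when $\epsilon$ is very small, and we have evaluated $\epsilon$ for a model rather than for a real material. The prefactor in Eq. (14) is not claimed to be optimal. The bound does not constrain experiments that also measure the daughter. It is weak for free atoms, and for heavy emitters whose daughters stay bound with a sizable recoil-free fraction. These are the directions in which a direct detection of hot DM remains open.
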